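# Most fragments are needles: a Kesten–Stigum theorem for shape-dependent fragmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Callegaro and Roberts introduced a fragmentation of rectangles in which elongated pieces break faster and are preferentially cut across their long side. They asked how many fragments of each shape there are and how those fragments arose. Their answer is accurate up to factors $e^{o(t)}$ and involves an unsolved variational problem. We describe the bulk of the population up to a factor $1+o(1)$. Almost surely, the number of fragments is asymptotic to a positive random multiple of $e^{\gamma t}$, where $\gamma\approx1.442$. Although the rule favours squares, almost all fragments are needles whose short side is roughly the $\gamma$-th power of their long side. The proportion of horizontal needles has a non-degenerate random limit. We also prove an almost sure local limit theorem and identify the ancestral path. The results extend to a class of splitting rules and a two-parameter family of size biases, under an explicit criterion that is sharp apart from its boundary case.

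## 1. Introduction

### 1.1 The model and previous results

Identify a rectangle of base $e^{1-x}$ and height $e^{1-y}$ with the point $z=(x,y)\in[1,\infty)^2$. Its base is cut at a uniform point at rate $a_1(z)=a(y/x)$, and its height is cut at a uniform point at rate $a_2(z)=a(x/y)$. We start from one fixed rectangle, and fragments evolve independently. Throughout we assume:

> $a=\frac12$ on $(0,1]$. On $[1,\infty)$, $a$ is smooth, has $a'>0$, and grows at most polynomially.

The **Callegaro–Roberts model** [6] is the case $a(r)=r-\frac12$ for $r\ge1$.

Let $\mathcal N_t$ be the set of fragments at time $t$. Write $Z_u=(x_u,y_u)$ for the position of a fragment $u$, and $Z_u(t)$ for that of its ancestor at time $t$. Let $\mathcal N_t^+=\{u\in\mathcal N_t:y_u\ge x_u\}$ be the set of *horizontal* fragments.

The best previous result for this model is the theorem of [6]. It expresses the almost sure exponential growth rate along a set of rescaled paths as a constrained supremum. The optimisation is left open there, so the growth rate of $\#\mathcal N_t$, the typical shape and the typical ancestry are not identified. Theorems of the same exponential precision were proved for inhomogeneous branching Brownian motion in [3], where the optimal paths are also found, and for trait-structured populations in [8].

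Asymptotics up to $1+o(1)$ are classical for finitely many types [12], for homogeneous branching random walks [5] and for homogeneous fragmentations [4]. The general laws of large numbers in [1, 9, 11] need hypotheses on the long-time behaviour of the mean semigroup on fixed sets. They do not describe our population, which escapes to infinity along a curve that depends on the observation time. Different models of fragmenting rectangles are treated in [2, 7].

### 1.2 The Callegaro–Roberts model

Let $\mathcal G_\Sigma$ be the centred Gaussian density on $\mathbb R^2$ with covariance $\Sigma$.

**Theorem 1.** *For the Callegaro–Roberts model there are constants $\gamma\in(1,1.8)$ and $v,C_*,J'>0$, a positive definite matrix $\Sigma$, and a curve $\bar z:[0,1]\to\mathbb R^2$ with $\bar z(1)=(v,\gamma v)$, such that the following hold almost surely.*

**(a) Number.** *With $q_0=\frac{2\gamma-1}{2\gamma+1}$, the limits*
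$$W=\lim_{t\to\infty} e^{-\gamma t}\sum_{u\in\mathcal N_t}e^{-x_u+q_0y_u},\qquad W'=\lim_{t\to\infty} e^{-\gamma t}\sum_{u\in\mathcal N_t}e^{-y_u+q_0x_u}$$
*exist in $(0,\infty)$, and $e^{-\gamma t}\,\#\mathcal N_t\to C_*(W+W')$.*

**(b) Shape and orientation.** *All but a vanishing proportion of the fragments have long side $e^{-vt+o(t)}$ and short side $e^{-\gamma vt+o(t)}$. The proportion of horizontal fragments tends to $W/(W+W')$. The law of this limit has both $0$ and $1$ in its support.*

**(c) Local limit theorem.** *For every bounded rectangle $I\subset\mathbb R^2$,*
$$\sup_{b\in\mathbb R^2}\Big|\,te^{-\gamma t}\,\#\{u\in\mathcal N_t^+:Z_u\in t\bar z(1)+b+I\}-C_*W\,|I|\,\mathcal G_\Sigma(b/\sqrt t)\Big|\to0 .$$

**(d) Ancestry.** *All but a vanishing proportion of the $u\in\mathcal N_T^+$ satisfy*
$$\sup_{t\le T}|Z_u(t)-T\bar z(t/T)|\le(\log T)^{J'}\sqrt T. \tag{1}$$
*Along $\bar z$, the ratio $y/x$ decreases strictly from $r_0$ to $\gamma$, where $r_0(r_0-\frac12)=2(\gamma+\frac12)^2$.*

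The quantities $\gamma,v,C_*,\Sigma,\bar z$ all come from one orbit of the system (2) below. Numerically, $\gamma\approx1.442$, $v\approx1.48$, $r_0\approx3.01$ and $C_*\approx1.18$. These approximations are not used in the proofs.

### 1.3 The general theorem

For $p<1$ and $P=(p,q)$, put
$$\phi(p)=2\int_0^\infty e^{(p-1)h}\,dh-1=\frac{1+p}{1-p},\qquad H(z,P)=a_1(z)\phi(p)+a_2(z)\phi(q).$$
To each $\lambda>0$ attach the quantities
$$\mu=\lambda+\tfrac12,\qquad q_0=1-1/\mu,\qquad P_0=(-1,q_0),\qquad r_0a(r_0)=2\mu^2,\qquad v_0=\tfrac12a(r_0).$$
Then $r_0>1$, $\phi(q_0)=2\lambda$ and $\frac12\phi'(q_0)=\mu^2=r_0v_0$. Also $\phi(-1)=0$ and $\phi'(-1)=\frac12$.

Fix a size bias $P_1=(p_1,q_1)$ with $-1<p_1\le q_1<1$. Plain counting corresponds to $P_1=0$. Consider the system
$$\frac{dr}{ds}=G:=ra(r)\phi'(p)-\tfrac12\phi'(q),\qquad \frac{dp}{ds}=-ra'(r)\phi(p),\qquad \frac{dq}{ds}=a'(r)\phi(p). \tag{2}$$

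**Proposition 2.** *There is a unique $r_1>1$ with the following property. The solution of (2) started at $(r_1,p_1,q_1)$ has $G>0$ for all $s\ge0$ and converges to the point $(r_0,-1,q_0)$ attached to*
$$\lambda=a(r_1)\phi(p_1)+\tfrac12\phi(q_1).$$

Along this orbit define
$$x(s)=v\exp\Big(-\int_0^s a(r)\phi'(p)\,ds'\Big),\qquad y(s)=r(s)x(s),\qquad \tau(s)=\int_s^\infty x(s')\,ds',$$
with $v$ chosen so that $\tau(0)=1$. Let $\bar z(\tau)=(x,y)$ and $\bar P(\tau)=(p,q)$ be these curves parametrised by $\tau$, with $\bar z(0)=0$. Set
$$C_*=\frac{v}{v_0}\sqrt{\frac{a'(r_0)}{a'(r_1)}},\qquad \kappa(\tau)=\lambda\tau-\bar P(\tau)\cdot\bar z(\tau).$$
The matrix $\Sigma$ is defined in (6). Finally, let
$$W_t=\sum_{u\in\mathcal N_t}e^{P_0\cdot Z_u-\lambda t},\qquad X_t=\sum_{u\in\mathcal N_t^+}e^{P_1\cdot Z_u-\lambda t},$$
and let $W_t'$ be $W_t$ with the two coordinates exchanged.

**Theorem 3.**

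*(i) $W_t$ and $W_t'$ are $L^1$-bounded submartingales, with almost sure limits $W$ and $W'$. Moreover $\mathbb EX_t\to C_*\lim\mathbb EW_t\in(0,\infty)$.*

*(ii) For some $J'$, the contribution to $X_T$ of the fragments violating (1) tends to $0$ almost surely.*

*(iii) Suppose that*
$$\inf_{0<\tau\le1}\kappa(\tau)/\tau>0. \tag{S}$$
*Then almost surely $W,W'>0$ and $X_t\to C_*W$, and for every $f\in C_c(\mathbb R^2)$,*
$$\sup_{b\in\mathbb R^2}\Big|\,t\sum_{u\in\mathcal N_t^+}e^{P_1\cdot Z_u-\lambda t}f\big(Z_u-t\bar z(1)-b\big)-C_*W\,\mathcal G_\Sigma(b/\sqrt t)\int f\,\Big|\to0 .$$
*Neither $W/W'$ nor $W'/W$ is essentially bounded.*

*(iv) If $\kappa(\tau)<0$ for some $\tau$, then $X_t\to0$ almost surely.*

For $P_1\ne0$, part (iii) also gives sharp counts of the atypical fragments near $t\bar z(1)$. We do not treat the boundary case between (iii) and (iv), or find the true order of $X_t$ in case (iv).

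**Method.** Cutting a base conserves total base length. The weight $e^{-x+q_0y}$ is therefore unaffected by the shape-dependent rate on $\{y\ge x\}$, and it governs early times. The orbit of (2) joins this weight to the final weight $e^{P_1\cdot z}$.

From the orbit we build a global convex supersolution, which confines the relevant ancestral lines to a narrow tube. Inside the tube, a quadratic change of measure gives the first moment up to $1+o(1)$. A second moment bound then gives concentration. The classical ingredients are the spine change of measure (see [10]), $L^p$ bounds for additive martingales [5], and the Riccati equation of WKB analysis.

**Notation.** The norm $|\cdot|$ is the $\ell^1$ norm, and $c,C$ are positive constants that may change from line to line. We put $\beta=r_0a'(r_0)/a(r_0)$ and $\alpha=\min(\beta,1)$.

## 2. The orbit

*Proof of existence in Proposition 2.* Along (2), the quantity $a(r)\phi(p)+\frac12\phi(q)$ is constant, equal to $\lambda$. The plane $p=-1$ is invariant. Hence $p>-1$, $\varphi:=\phi(p)>0$ and $q<q_0$. Differentiation gives
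$$\frac{dG}{ds}=(a+ra')\phi'(p)\,G-\sigma^2a'\varphi,\qquad \sigma^2:=r^2a\,\phi''(p)+\tfrac12\phi''(q)>0. \tag{3}$$

Since $p_1\le q_1$, there is a unique $r_*\ge1$ with $G(r_*,p_1,q_1)=0$. Call $r_1>r_*$ *low* if $G$ vanishes at some finite $s$. Call it *high* if $r$ exceeds $r_0$ before $G$ vanishes.

Both sets are open, by continuous dependence and because $dG/ds<0$ at a zero of $G$. They are disjoint, since $r>r_0$, $p>-1$ and $q<q_0$ together force $G>0$.

By (3), every $r_1$ close to $r_*$ is low. While $G>0$ we have $dq=-dp/r\le -dp/r_1$, so $q\le q_1+2/r_1$. For large $r_1$ this gives $G\ge r_1/4-C\ge1$ throughout, so $r_1$ is high.

By connectedness, some $r_1$ is neither low nor high. Its orbit is monotone in each coordinate and stays in $[r_1,r_0]\times[-1,p_1]\times[q_1,q_0]$. It therefore converges to an equilibrium, which must be $(r_0,-1,q_0)$. ∎

Fix any such $r_1$. Uniqueness is not used below. It follows from Theorem 3(i), which shows that $P_1$ determines $\lambda$, and hence $r_1$.

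Since $d\tau/ds=-x$, system (2) says that
$$\dot{\bar z}=H_P(\bar z,\bar P),\qquad \dot{\bar P}=-H_z(\bar z,\bar P),\qquad H(\bar z,\bar P)=\lambda .$$
As $H$ is homogeneous of degree $0$ in $z$, we also have $\dot{\bar P}\cdot\bar z=0$.

**Lemma 4.** *Let $g=G/\varphi$ and $g_0=\sigma_0^2a'(r_0)/(v_0(1+2\beta))$, where $\sigma_0$ is the limit of $\sigma$. As $\tau\to0$, each of*
$$r-r_0,\qquad \bar P-P_0,\qquad \dot{\bar z}-(v_0,r_0v_0),\qquad g-g_0$$
*is $O(\tau^\beta)$. Moreover $\varphi=c_1\tau^\beta(1+O(\tau^\beta))$ for some $c_1>0$, and $dG/dr\to-\beta v_0$ along the orbit.*

*Proof.* The derivative $d\log\varphi/ds=-ra'\phi'(p)$ lies between two negative constants. So $\int_s^\infty\varphi=O(\varphi)$, and $\bar P-P_0=O(\varphi)$. Then
$$0<G=\tfrac12\big(ra(r)-r_0a(r_0)\big)+O(\varphi),$$
and $r<r_0$ gives $r_0-r=O(\varphi)$ and $G=O(\varphi)$. Consequently
$$\frac{d\log\varphi}{ds}=-\beta v_0+O(\varphi),\qquad \frac{d\log x}{ds}=-v_0+O(\varphi).$$
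Integrating gives $\tau=(x/v_0)(1+O(\varphi))$ and the formula for $\varphi$.

By (3), the bounded function $g$ satisfies
$$\frac{dg}{ds}=(a+2ra')\phi'(p)\,g-\sigma^2a'=v_0(1+2\beta)(g-g_0)+O(\varphi).$$
Solving from $s=\infty$ gives $g-g_0=O(\varphi)$. Finally,
$$\frac{dG}{dr}=(a+ra')\phi'(p)-\frac{\sigma^2a'}{g}\to-\beta v_0.\qquad∎$$

Lemma 4 shows that
$$\lim_{\tau\to0}\frac{\kappa(\tau)}{\tau}=\kappa_0(\lambda):=\lambda-\mu^2\Big(q_0-\frac1{r_0}\Big)=\tfrac12a(r_0)+\lambda-\lambda^2+\tfrac14. \tag{4}$$

**Lemma 5.** *If $\kappa_0(\lambda)>0$, then $\kappa_0>0$ on $(0,\lambda]$. If in addition $p_1\le0$, then (S) holds. For the Callegaro–Roberts model with $P_1=0$, we have $\lambda=r_1\in(1,1.8)$ and (S) holds.*

*Proof.* The function $\kappa_0/\mu^2=2/\mu-1/(2\mu^2)-1+1/r_0$ is decreasing in $\mu>\frac12$. This gives the first claim.

Suppose $p_1\le0$. Along the orbit, $\frac{d}{dr}(q+p/r)=-p/r^2\ge0$. Also $\dot y=\frac12\phi'(q)\le\mu^2$. Hence
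$$\bar P\cdot\bar z=y\,(q+p/r)\le\mu^2\tau\,(q_0-1/r_0)_+,$$
and so $\kappa(\tau)\ge\tau\min(\lambda,\kappa_0)$.

In the last case $\lambda=a(r_1)+\frac12=r_1$. Since $dp=-r\,dq$,
$$1=\int_0^{q_0}r\,dq>\lambda\,\frac{2\lambda-1}{2\lambda+1}.$$
Thus $\lambda<(3+\sqrt{17})/4<1.8$. At $\lambda=1.8$ we have $r_0(r_0-\frac12)=10.58$, so $r_0>3.5$ and $\kappa_0>1.5+1.8-3.24+0.25>0$. ∎

Theorem 1 follows from Lemma 5 and Theorem 3, applied with $P_1=0$ to the process and to its mirror image. For (c), approximate $\mathbf 1_I$ from above and below.

## 3. A convex potential and a Riccati equation

Put $V_1(z)=p_1\min(x,y)+q_1\max(x,y)$, and write $r=y/x$.

**Lemma 6.** *There is a symmetric convex $C^1$ function $V$ on $(0,\infty)^2$, homogeneous of degree $1$, with $\nabla V(\bar z(\tau))=\bar P(\tau)$ and the following properties.*

* **(V1)** *$\nabla V$ is locally Lipschitz, $|\nabla^2V|\le C/|z|$, and $-1\le\partial_iV\le\theta_0:=\max(q_0,0)$.*
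* **(V2)** *$\Pi(z):=\lambda-H(z,\nabla V(z))\ge c\,(r_1-\max(r,1/r))_+$, and $\Pi=0$ for $r\ge r_1$.*
* **(V3)** *$V-V_1\ge cx\min\big((r-r_1)_+^2,1\big)$ and $V-P_0\cdot z\ge cx\,(r_0-r)_+^2$. Also $V=P_0\cdot z$ for $r\ge r_0$.*

*Proof.* Regard $p$ and $q$ as functions of $r\in[r_1,r_0)$ along the orbit. Extend them by $P_1$ on $[1,r_1]$ and by $P_0$ on $[r_0,\infty)$. Set $V=p(r)x+q(r)y$ for $r\ge1$.

Since $dp=-r\,dq$, we get $\nabla V=(p,q)$. For $r_1<r<r_0$,
$$\nabla^2V=\frac{a'(r)}{g\,x}\,\nu\nu^{\mathsf T},\qquad \nu=(-r,1), \tag{5}$$
and $c\le a'/g\le C$ by Lemma 4. We have $\Pi=0$ for $r\ge r_1$, and $\Pi=(a(r_1)-a(r))\phi(p_1)$ for $1\le r\le r_1$.

Extend $V$ by symmetry. Near the diagonal it equals
$$V_1=\tfrac{p_1+q_1}2(x+y)+\tfrac{q_1-p_1}2|y-x|.$$
To remove the kink, replace $|y-x|$ by $\frac{(y-x)^2}{2\delta|z|}+\frac{\delta|z|}2$ on the set $\{|y-x|\le\delta|z|\}$. On this set $\nabla V$ lies within $O(\delta)$ of the segment from $(p_1,q_1)$ to $(q_1,p_1)$. By convexity of $\phi$, for small $\delta$ we have there
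$$H\le\tfrac12(\phi(p_1)+\phi(q_1))+O(\delta)<\lambda.$$
This proves (V1) and (V2). Property (V3) follows from (5) and the convexity of $V(1,\cdot)$. ∎

In the next lemma, derivatives of $H$ are evaluated at $(\bar z,\bar P)$, and $(H_{Pz})_{ij}=\partial_{P_i}\partial_{z_j}H$.

**Lemma 7.** *The equation*
$$\dot Q+H_{zz}+H_{Pz}^{\mathsf T}Q+QH_{Pz}+QH_{PP}Q=0,\qquad Q(1)=0,$$
*has a symmetric solution on $(0,1]$. It satisfies $Q(\tau)=O(\tau^{\alpha-1})$ and*
$$\tfrac12\int_0^1\operatorname{tr}(H_{PP}Q)\,d\tau=\log C_*.$$
*The propagator $\Phi(\tau,\tau')$ of the linear system with matrix $B=H_{Pz}+H_{PP}Q$ is bounded on $0<\tau'\le\tau\le1$.*

*Proof.* Differentiating $H(z,\nabla V)=\lambda$ twice shows that $Q_V=\nabla^2V(\bar z)$ solves the differential equation. Let $A=H_{Pz}+H_{PP}Q_V$. This is the Jacobian matrix of
$$F(z)=H_P(z,\nabla V(z)).$$
The field $F$ is homogeneous of degree $0$ and $\dot{\bar z}=F(\bar z)$. So $A\bar z=0$ and $A\dot{\bar z}=\ddot{\bar z}$. Since $\det(\dot{\bar z},\bar z)=xG$, it follows that $\operatorname{tr}A=\frac d{d\tau}\log(xG)$.

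Define
$$\psi=\frac{(-y,x)+(1-\tau)(-\dot y,\dot x)}{xG},\qquad m(\tau)=\frac{x}{a'G\varphi}\Big|_{\tau=1}+\int_\tau^1\psi^{\mathsf T}H_{PP}\psi .$$
Then $\psi\cdot\dot{\bar z}=-1$ and $\psi\cdot\bar z=1-\tau$. Differentiating these two identities gives $\dot\psi=-A^{\mathsf T}\psi$.

Hence $D=\psi\psi^{\mathsf T}/m$ satisfies $\dot D=-A^{\mathsf T}D-DA+DH_{PP}D$. This says that $Q=Q_V-D$ solves the Riccati equation. Since $\psi(1)=\nu/G$, equation (5) gives $Q(1)=0$.

Let $\nu_0=(-r_0,1)$, and note that $\nu^{\mathsf T}H_{PP}\nu=\sigma^2$. As $\tau\to0$, Lemma 4 gives
$$\psi=\frac{\nu_0+O(\tau^\alpha)}{\tau G},\qquad m=\frac{\sigma_0^2+O(\tau^\alpha)}{(1+2\beta)\tau G^2}=\frac{g_0v_0+O(\tau^\alpha)}{a'(r_0)\,\tau G^2}.$$
Thus $D$ and $Q_V$ both equal
$$\frac{a'(r_0)}{g_0v_0\tau}\,\nu_0\nu_0^{\mathsf T}+O(\tau^{\alpha-1}),$$
and so $Q=O(\tau^{\alpha-1})$.

Next, $\operatorname{tr}H_{Pz}=-\dot\varphi/\varphi$ and $\operatorname{tr}(H_{PP}D)=-\dot m/m$. Therefore
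$$\operatorname{tr}(H_{PP}Q)=\frac d{d\tau}\log(xG\varphi m).$$
The product $xG\varphi m$ equals $v^2/a'(r_1)$ at $\tau=1$ and tends to $v_0^2/a'(r_0)$ as $\tau\to0$. This gives the value of the integral.

Finally,
$$B=\frac1\tau\begin{pmatrix}-\beta&\beta/r_0\\0&0\end{pmatrix}+O(\tau^{\alpha-1}).$$
The displayed matrix has eigenvalues $-\beta$ and $0$. In the Euclidean norm of its eigenbasis, solutions grow at rate at most $C\tau^{\alpha-1}$, which is integrable. ∎

We can now define the positive definite matrix
$$\Sigma=\int_0^1\Phi(1,\tau)H_{PP}\Phi(1,\tau)^{\mathsf T}\,d\tau. \tag{6}$$

## 4. A global supersolution

The mean generator of the process is
$$\mathcal Af(z)=\sum_{i=1}^2a_i(z)\Big(2\int_0^\infty f(z+he_i)e^{-h}\,dh-f(z)\Big).$$
Given a function $S(t,z)$, the *$S$-spine* is the process $\xi$ that jumps by $he_i$ with intensity
$$2a_i(z)\,e^{-h+S(t,z+he_i)-S(t,z)}\,dh.$$
We write $\mathbf P$ and $\mathbf E$ for its law and expectation. Put $U=\partial_tS+e^{-S}\mathcal Ae^S$. Starting from $z$ at time $t_0$, for every path functional $f\ge0$ we have the many-to-one formula
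$$\mathbb E\sum_{u\in\mathcal N_T}e^{S(T,Z_u)}f(Z_u(\cdot))=e^{S(t_0,z)}\,\mathbf E\Big[e^{\int_{t_0}^TU(t,\xi_t)\,dt}f(\xi);\ \text{no explosion by }T\Big]. \tag{7}$$
Indeed, the mean density of ancestral paths with prescribed jumps is $\prod(2a_ie^{-h})\exp(-\int(a_1+a_2))$, and (7) follows by comparing densities. The formula also holds for paths whose jumps are at most $\ell$, if the integrals over $h$ are restricted to $[0,\ell]$.

**Lemma 8.** *For $K$ large, the function $S_0=V-K\log|z|$ satisfies $e^{-S_0}\mathcal Ae^{S_0}\le\lambda-\Pi$ on $[1,\infty)^2$.*

*Proof.* By (V1),
$$e^{V(z+he_i)-V(z)}\le e^{h\partial_iV}+Ch^2e^{\theta_0h}/|z|.$$
Hence $\int e^{-h}\big(e^{S_0(z+he_i)-S_0(z)}-e^{h\partial_iV}\big)\,dh$ is at most
$$\frac C{|z|}\int_0^\infty h^2e^{-(1-\theta_0)h}\Big(1+\frac h{|z|}\Big)^{-K}dh-\int_0^\infty e^{-2h}\Big(1-\Big(1+\frac h{|z|}\Big)^{-K}\Big)dh .$$
For $K\ge1$ the second integral is at least $c\min(1,K/|z|)$. The first term is at most $C/|z|$ uniformly in $K$, and it tends to $0$ on bounded sets as $K\to\infty$. So for large $K$ the difference is nonpositive for every $z$. Multiply by $2a_i$ and sum over $i$. ∎

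Take $S=S_0-\lambda t$ in (7). Then $U\le-\Pi\le0$, and we regard $-U$ as a killing rate. We call the resulting process the *killed spine*, and count explosion as killing. Each of its coordinates jumps with intensity at least $c\,dh$ on $[0,1]$. From (7),
$$\mathbb E_z\sum_{u\in\mathcal N_t}|Z_u|^{-K}e^{V(Z_u)-\lambda t}\le e^{V(z)}. \tag{8}$$

Apply (8) with the bias $(\theta',\theta')$ in place of $P_1$, where $\theta<\theta'<1$. For our fixed initial rectangle this gives
$$\mathbb E\sum_{u\in\mathcal N_t}e^{\theta|Z_u|}\le Ce^{Ct}\qquad\text{for every }\theta<1.$$
The rates grow polynomially, so the expected number of cuts by time $t$ is finite and the fragmentation does not explode.

Since $V\le\theta_0|z|$, there is also a constant $M$ such that for every $k$,
$$\mathbb E\sum_{u\in\mathcal N_t}|Z_u|^ke^{V(Z_u)-\lambda t}\mathbf 1_{\{|Z_u|>Mt\}}\le C_ke^{-t}. \tag{9}$$
Together with (8), this yields
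$$\mathbb E\sum_{u\in\mathcal N_t}e^{V(Z_u)-\lambda t}\le C(1+t)^K. \tag{10}$$

**The submartingale $W_t$.** We have
$$(\mathcal A-\lambda)e^{P_0\cdot z}=2\lambda\big(a(x/y)-\tfrac12\big)e^{P_0\cdot z}\ge0.$$
So $W_t$ is a submartingale, with integrability supplied by the bounds above. The right side vanishes unless $x>y$, so by (V3) it is at most $Ce^{S_0(z)-c|z|}$. Also $|\xi_t|-|z|$ dominates a nonzero compound Poisson process while the killed spine is alive. Integrating (7) over time gives
$$\sup_t\mathbb E_zW_t\le e^{P_0\cdot z}+Ce^{V(z)-c|z|}. \tag{11}$$
This proves the first assertion of Theorem 3(i).

## 5. Localisation

Let $n$ be a large integer, and put
$$\ell=(\log n)^2,\qquad L=n^{\alpha/4},\qquad \bar z_t=n\bar z(t/n),\qquad\bar P_t=\bar P(t/n).$$
A quantity is *negligible* if it is $O(n^{-k})$ for every $k$. We write $O^*(\cdot)$ for $O(\cdot)$ up to a fixed power of $\log n$. Note that $L(L/n)^\alpha\to0$.

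We use the following standard bound.

**(M)** *Suppose a process has jump intensities at most $Ce^{-ch}\,dh$. Outside an event of negligible probability, it has no jump larger than $\ell$ before time $n$, and its martingale part is at most $\ell\sqrt t$ in norm for all $t\in[\ell,n]$.*

To prove (M), apply the maximal inequality on each dyadic block $[t,2t]$ to the exponential martingales with parameter $\pm t^{-1/2}$.

Fix $J\ge2$. A path run up to a time in $[L,n]$ is *good* if all of the following hold:

* $|Z(L)-\bar z_L|\le(\log n)^J\sqrt L$;
* after time $L$ it stays in the *tube* $|Z(t)-\bar z_t|\le(\log n)^{J+1}\sqrt t$;
* after time $L$ it has no jump larger than $\ell$.

A path is *bad* if neither it nor its mirror image is good. After time $L$, good paths stay in a fixed closed subcone of $\{y>x>0\}$, where the rates are bounded. Let $W_L^{\rm g}$ be the contribution of good paths to $W_L$.

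**Proposition 9.** *If $J$ is large enough, then $\mathbb E[W_L-W_L^{\rm g}]$ is negligible. So is*
$$\mathbb E\sum_{u\in\mathcal N_T}|Z_u|^ke^{V_1(Z_u)-\lambda T}\mathbf 1_{\{\text{the path of $u$ on $[0,T]$ is bad}\}},$$
*for every $k$, uniformly in $T\in[n-1,n]$.*

*Proof.* We treat two cases together. In case A, $T\in[n-1,n]$ and $\tilde V=V_1$. In case B, $T=L$ and $\tilde V=P_0\cdot z$. In both cases $\tilde V\le V$.

By (7) and (9), it suffices to prove the required path estimates for the killed spine, outside a negligible event, on the event that it is alive at time $T$ and
$$(V-\tilde V)(\xi_T)\le\ell,\qquad\int_0^T\Pi(\xi_t)\,dt\le\ell. \tag{12}$$
Indeed, the failure of either inequality costs a factor $e^{-\ell}$.

*Step 1: reduction to a perturbed differential equation.* By (9), monotonicity, and the lower bound on the jump intensities, we may assume that both coordinates of $\xi_t$ lie in $[ct,Ct]$ for $t\in[\ell,T]$.

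While this holds, the jump intensities are at most $Ce^{-(1-\theta_0)h}\,dh$. By (V1), the drift is $F(\xi_t)+O(1/t)$. Here $F=(F_x,F_y)$ is a locally Lipschitz function of $y/x$ with positive components. By (M), we may assume that there is no jump larger than $\ell$ after time $\ell$, and that
$$\xi_t=\zeta_t+O^*(\sqrt t),\qquad\text{where}\quad\zeta_t=\xi_\ell+\int_\ell^tF(\xi_{t'})\,dt'.$$
Both coordinates of $\zeta_t$ are of order $t$. With $\rho_t=\zeta^y_t/\zeta^x_t$, we get
$$\dot\zeta_t=F(\rho_t)+O^*(t^{-1/2}). \tag{13}$$
The rest of the proof is deterministic.

*Step 2: an upper bound on $\rho$.* For $\rho\ge r_0$,
$$F_y(\rho)-r_0F_x(\rho)=\mu^2-\tfrac12r_0a(\rho)\le0.$$
By (13), $\zeta^y_t-r_0\zeta^x_t\le O^*(\sqrt t)$. That is, $\rho_t\le r_0+O^*(t^{-1/2})$.

*Step 3: the terminal ratio.* In case B, (12), (V3) and Step 2 give $\rho_T=r_0+O^*(T^{-1/2})$.

In case A, reflect the path if necessary so that $\rho_T\ge1$. Steps 1 and 2 apply equally to the reflected path. By (12) and (V3), $\rho_T\le r_1+O^*(T^{-1/2})$.

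Suppose $d=r_1-\rho_T>0$. Since $|\dot\rho_t|\le C/t$, property (V2) gives $\Pi(\xi_t)\ge cd-O^*(T^{-1/2})$ for a time at least $cdT$. By (12), $d=O^*(T^{-1/2})$. So $\rho_T=r_1+O^*(T^{-1/2})$.

*Step 4: stability backwards in time.* Let $\Gamma(r)=rF_x(r)-F_y(r)$ for $r\le r_0$, and $\Gamma(r)=0$ for $r\ge r_0$. This function is locally Lipschitz and equals $G$ along the orbit. By Lemma 4 it is nonincreasing on $[r_0-2\delta,\infty)$ for some $\delta>0$.

Use the backward clock $s=\int_t^Tdt'/\zeta^x_{t'}$. By (13) and Step 2,
$$\frac{d\rho}{ds}=\Gamma(\rho)+O^*(t^{-1/2}),\qquad\text{and}\qquad\int_0^st(s')^{-1/2}\,ds'=O(t^{-1/2}).$$
Let $r(s)$ be the orbit in case A, and the constant $r_0$ in case B. Both solve $dr/ds=\Gamma(r)$.

Apply Gronwall's inequality on the bounded interval of $s$ where $r(s)<r_0-\delta$. After that, use the monotonicity of $\Gamma$, which applies as long as $|\rho-r|\le\delta$. We obtain
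$$\rho=r(s)+O^*(t^{-1/2})\qquad\text{for }t\in[t_0,T], \tag{14}$$
where $t_0$ is a power of $\log n$ large enough to make these errors smaller than $\delta$.

In case B, (13) and (14) give $\zeta_L=LF(r_0)+O^*(\sqrt L)$. By Lemma 4, $\bar z_L=LF(r_0)+o(1)$. This finishes case B.

*Step 5: size and time parametrisation in case A.* By (13) and (14),
$$\frac{d\log\zeta^x}{ds}=-F_x(r(s))+O^*(t^{-1/2}).$$
With $N=\zeta_T^x/v$, this gives $\zeta_t=N\bar z(\tau(s))+O^*(\sqrt t)$. Therefore
$$\frac d{dt}N\tau(s)=\frac{Nx(s)}{\zeta^x_t}=1+O^*(t^{-1/2}).$$
At $t=t_0$ we have $N\tau(s)=O^*(1)$, so $N\tau(s)=t+O^*(\sqrt t)$. Taking $t=T$ gives $N=n+O^*(\sqrt n)$. Since $\bar z$ is Lipschitz, we conclude that $\zeta_t=\bar z_t+O^*(\sqrt t)$ on $[t_0,T]$. ∎

From now on $J$ is fixed as in Proposition 9.

## 6. The sharp first moment

**Proposition 10.** *Start from one fragment at time $L$, at a point $z$ with $|z-\bar z_L|\le(\log n)^J\sqrt L$. Let $f\in C_c^\infty(\mathbb R^2)$ satisfy $0\le f\le1$. Then, uniformly in $z$, in $T\in[n-1,n]$ and in $b\in\mathbb R^2$,*
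$$\mathbb E\sum_{u\in\mathcal N_T,\ \rm good}e^{P_1\cdot Z_u-\lambda T}=e^{P_0\cdot z-\lambda L}\,(C_*+o(1)),$$
$$n\,\mathbb E\sum_{u\in\mathcal N_T,\ \rm good}e^{P_1\cdot Z_u-\lambda T}f(Z_u-\bar z_T-b)=e^{P_0\cdot z-\lambda L}\Big(C_*\,\mathcal G_\Sigma(b/\sqrt n)\int f+o(1)\Big).$$

*Proof. Step 1: the change of measure.* Put $Q_t=Q(t/n)/n$ and $B_t=B(t/n)/n$. By Lemma 7, $|Q_t|\le Ct^{-1}(t/n)^\alpha$ and $|B_t|\le C/t$. With $\Delta=z-\bar z_t$, define
$$S(t,z)=-\lambda t+\bar P_t\cdot z+\tfrac12\Delta^{\mathsf T}Q_t\Delta .$$
We use the $S$-spine with jumps restricted to $[0,\ell]$, stopped when it leaves the tube.

In the tube, both $\Delta/t$ and $Q_t\Delta$ are $O^*(t^{-1/2})$. Expand $H(z,\nabla S)$ to second order around $(\bar z_t,\bar P_t)$. In $\partial_tS+H(z,\nabla S)$:

* the constant term vanishes because $H=\lambda$ and $\dot{\bar P}\cdot\bar z=0$;
* the linear term vanishes by Hamilton's equations;
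* the quadratic term vanishes by the Riccati equation.

So $\partial_tS+H(z,\nabla S)=O^*(t^{-3/2})$. Since
$$S(t,z+he_i)-S(t,z)=h\,\partial_iS+\tfrac12h^2(Q_t)_{ii},$$
it follows that
$$U(t,z)=\tfrac12\operatorname{tr}\big(H_{PP}(\bar z_t,\bar P_t)Q_t\big)+O^*(t^{-3/2}).$$
By Lemma 7, $\int_L^TU\,dt=\log C_*+o(1)$, uniformly over good paths.

At the initial time, Lemma 4 and the bound on $Q_L$ give $S(L,z)=P_0\cdot z-\lambda L+o(1)$. At the final time, for $z$ in the tube,
$$(P_1-\bar P_T)\cdot z=\int_T^n\dot{\bar P}_t\cdot(z-\bar z_t)\,dt=o(1).$$
Also $Q_T=O(n^{-2})$. Hence $S(T,z)=P_1\cdot z-\lambda T+o(1)$.

Write $\Delta_t=\xi_t-\bar z_t$. By (7), it remains to prove
$$\mathbf P(\text{good})\to1,\qquad n\,\mathbf E[f(\Delta_T-b);\text{good}]=\mathcal G_\Sigma(b/\sqrt n)\int f+o(1). \tag{15}$$

*Step 2: the spine stays in the tube.* In the tube,
$$d\Delta_t=\big(B_t\Delta_t+O^*(1/t)\big)\,dt+dM_t,$$
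where $M$ is a martingale with $M_L=0$ and covariance rate $H_{PP}(\bar z_t,\bar P_t)+O^*(t^{-1/2})$.

Apply variation of constants to $\Delta-M$, using (M) and the boundedness of $\Phi$. Outside a negligible event, up to and including the exit time,
$$|\Delta_t|\le C(\log n)^J\sqrt t. \tag{16}$$
This is strictly inside the tube, so no exit occurs. The first part of (15) follows.

*Step 3: a quantitative central limit theorem.* Let $T'=n-n^{9/10}$, and let $\Omega$ be the event that (16) holds up to time $T'$. For $k\in\mathbb R^2$, put $k_t=\Phi(T'/n,t/n)^{\mathsf T}k$, so that $\dot k_t=-B_t^{\mathsf T}k_t$. The process
$$\exp\Big(ik_t\cdot\Delta_t-\tfrac12\int_t^{T'}k_{t'}^{\mathsf T}H_{PP}k_{t'}\,dt'\Big)$$
has modulus at most $1$. In the tube its drift is $O^*(|k|t^{-1}+|k|^2t^{-1/2}+|k|^3)$. Since $|\Delta_L|=O^*(n^{1/8})$, taking $k=\theta/\sqrt n$ gives
$$\mathbf E\big[e^{i\theta\cdot\Delta_{T'}/\sqrt n};\Omega\big]=e^{-\theta^{\mathsf T}\Sigma_n\theta/2}+O^*\big((1+|\theta|)^3n^{-3/8}\big), \tag{17}$$
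where $\Sigma_n\to\Sigma$.

*Step 4: freezing the rates.* On $[T',T]$, compare the spine with the process with independent increments whose jump intensities are
$$2a_i(\bar z_t)\,e^{-h+h\bar P_t\cdot e_i}\,dh,\qquad h\le\ell.$$
In the tube, the ratio of the two intensities is $1+O^*(n^{-1/2})$.

Under either law, the log-likelihood ratio stopped on leaving the tube is the sum of a drift $O^*(n^{-1/10})$ and a martingale. This martingale has jumps $O^*(n^{-1/2})$ and bracket $O^*(n^{-1/10})$. By the exponential martingale inequality, the log-likelihood ratio is at most $n^{-1/30}$ in absolute value outside a negligible event. Given $\Omega$, leaving the tube has negligible probability under either law.

Remove the restriction $h\le\ell$ from the second process, at negligible cost. Its increment over $[T',T]$ then has mean $\bar z_T-\bar z_{T'}$. Let $\eta$ be the centred increment, taken independent of $\xi$. Up to a negligible additive error,
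$$\mathbf E[f(\Delta_T-b);\text{good}]=(1+o(1))\,\mathbf E[f(\Delta_{T'}+\eta-b);\Omega].$$

*Step 5: Fourier inversion.* We have
$$n\,\mathbf E[f(\Delta_{T'}+\eta-b);\Omega]=\frac1{4\pi^2}\int\hat f\Big(\frac\theta{\sqrt n}\Big)e^{-i\theta\cdot b/\sqrt n}\;\mathbf E\big[e^{i\theta\cdot\Delta_{T'}/\sqrt n};\Omega\big]\;\mathbf E\big[e^{i\theta\cdot\eta/\sqrt n}\big]\,d\theta .$$
The compound Poisson formula gives $|\mathbf Ee^{ik\cdot\eta}|\le\exp(-cn^{9/10}\min(|k|^2,1))$. Since $\hat f$ is integrable, the range $|\theta|>\ell n^{1/20}$ contributes a negligible amount.

On the remaining range, the error in (17) integrates to $O^*(n^{1/4-3/8})=o(1)$. Finally, $\eta/\sqrt n\to0$ in probability. Dominated convergence now gives the second part of (15), uniformly in $b$. ∎

Propositions 9 and 10 and the branching property at time $L$ give
$$\mathbb EX_T=(C_*+o(1))\,\mathbb EW_L+o(1).$$
This completes the proofs of Theorem 3(i) and Proposition 2.

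## 7. Almost sure convergence

Let $\mathcal U$ be the set of fragments alive at some time in $[n-1,n]$. Follow the ancestral path of $u\in\mathcal U$ until just before $u$ is cut, or until time $n$ if that comes first. Set $\omega_u=e^{P_1\cdot Z_u-\lambda n}$ if $u\in\mathcal U$ and this path is good, and $\omega_u=0$ otherwise. Let $D_n$ be the sum of $e^{V_1(Z_u)-\lambda n}$ over those $u\in\mathcal U$ whose path is bad.

Each $u\in\mathcal U$ is either alive at time $n$ or cut during $[n-1,n]$, at a rate bounded by a polynomial in $|Z_u|$. By the compensation formula and Proposition 9, $\mathbb ED_n$ is negligible.

Let $(\mathcal F_t)$ be the natural filtration. By Markov's inequality and Borel–Cantelli, almost surely
$$nD_n\to0,\qquad n\,\mathbb E[D_n\mid\mathcal F_L]\to0,\qquad W_L^{\rm g}\to W. \tag{18}$$

**Proof of (ii).** Every horizontal fragment in $\mathcal U$ has a good or a bad path. Good paths satisfy (1) with $J'=J+2$; before time $L$, this follows from monotonicity. So (ii) follows from (18). ∎

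**Proof of (iv).** On good paths,
$$V(Z(t))-\lambda t=-n\kappa(t/n)+O^*(\sqrt t). \tag{19}$$
Choose $\tau<1$ with $\kappa(\tau)<0$. By (10) and (19), the expected number of good paths at time $\tau n$ is exponentially small. Almost surely there are none for large $n$, and (18) gives $X_T\to0$. ∎

**Proof of the limits in (iii).** Assume (S).

*Step 1: a second moment bound.* Let $Y_w$ be the sum of $\omega_u$ over $w$ and its descendants. Write $w1,w2$ for the children of $w$. Since $Y_w=\omega_w+Y_{w1}+Y_{w2}$,
$$\sum_{w\in\mathcal N_L}Y_w^2=\sum_w\Big(\omega_w^2+2\omega_w(Y_{w1}+Y_{w2})+2Y_{w1}Y_{w2}\Big),$$
where the sum on the right is over fragments alive at some time in $[L,n]$.

Condition on the history up to and including the time $t\le n$ at which $w$ is cut. Then $Y_{w1}$ and $Y_{w2}$ are independent, and they vanish unless the path of $w$ is good. Good paths have $|Z|\le Cn$, bounded rates and jumps at most $\ell$. So by (8), both conditional means, and also $\omega_w$, are at most
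$$Cn^Ke^\ell\,e^{V(Z_w)-\lambda t}.$$
If $w$ is alive at time $n$, only the term $\omega_w^2$ remains.

By (S) and (19), $V(Z(t))-\lambda t\le-cL$ on good paths. Using (10), for large $n$ we get
$$\mathbb E\sum_{w\in\mathcal N_L}Y_w^2\le e^{3\ell}\sup_{L\le t\le n}\mathbb E\sum_{w\in\mathcal N_t,\ \rm good}e^{2(V(Z_w)-\lambda t)}\le e^{4\ell-cL}. \tag{20}$$
This is negligible.

*Step 2: concentration on a grid.* Let $f$ be as in Proposition 10, or let $f\equiv1$. Put
$$\Xi(T,b)=\sum_{u\in\mathcal N_T}\omega_uf(Z_u-\bar z_T-b).$$
Take grids of mesh $\varepsilon=n^{-2K-5}$ in $T\in[n-1,n]$ and in $|b|\le n$. For each cell $I$ of the time grid, let $\Psi_I$ be the sum of $\omega_u$ over the fragments born or cut during $I$.

Given $\mathcal F_L$, each $\Xi(T,b)$ and each $\Psi_I$ is a sum over $w\in\mathcal N_L$ of independent terms lying in $[0,Y_w]$. There are polynomially many grid points and cells. By (20), Chebyshev's inequality and Borel–Cantelli, almost surely for large $n$ all these variables are within $n^{-2}$ of their conditional means.

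*Step 3: interpolation.* By (8) and the compensation formula,
$$\mathbb E[\Psi_I\mid\mathcal F_L]\le C\varepsilon n^K\sum_{w\in\mathcal N_L}e^{V(Z_w)-\lambda L}.$$
By (10) and Borel–Cantelli, the last sum is eventually at most $n^{K+2}$. So $\max_I\Psi_I=O(n^{-2})$ almost surely. This bounds the oscillation of $\Xi$ over each time cell.

Proposition 10 computes $\mathbb E[\Xi(T,b)\mid\mathcal F_L]$ up to an error of at most $\mathbb E[D_n\mid\mathcal F_L]$. This error accounts for paths that cease to be good after time $T$.

Taking $f\equiv1$ and using (18), we obtain $X_T\to C_*W$. In particular, for smooth $f$ the function $\Xi(T,\cdot)$ has an almost surely bounded Lipschitz constant, so we can also interpolate in $b$. Hence
$$ne^{\lambda(n-T)}\,\Xi(T,b)=C_*W\,\mathcal G_\Sigma(b/\sqrt n)\int f+o(1),$$
uniformly in $T$ and in $|b|\le n$. For $|b|>n$, the left side vanishes and the Gaussian term is $o(1)$.

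Since $\bar z_T=T\bar z(1)+O(1)$, this and (18) prove the local limit theorem for such $f$. Linearity and approximation from above and below by a countable family give it for all $f\in C_c(\mathbb R^2)$. ∎

## 8. Positivity of the limits

It remains to prove the assertions about $W$ and $W'$ in (iii). For $r>1$, let $\mathcal E_r$ be the event that there are fragments with $y\ge rx$ and $y$ arbitrarily large. In the next lemma $\lambda>0$ is arbitrary, with its attached $P_0$, $r_0$ and $W_t$.

**Lemma 11.** *Let $1<r'<r''<r_0$, and suppose that $\frac12a(r')+\lambda-\lambda^2+\frac14>0$. There is $c>0$ such that for every $z$ with $y\ge r''x$ and $y$ large,*
$$\mathbb P_z\Big(\liminf_t W_t>0,\ \text{and }\mathcal E_r\text{ holds for all }r<r_0\Big)\ge c,\qquad\mathbb E_z\liminf_t W_t\ge\tfrac12e^{P_0\cdot z}.$$

*Proof.* Freeze every fragment born outside the cone $\mathcal C=\{y>r'x\}$, together with its weight $e^{P_0\cdot Z-\lambda t}$ at birth. The total weight $\hat W_t$ is a martingale. The weight $\tilde W_t$ of the unfrozen fragments is a supermartingale, and $\tilde W_t\le\min(W_t,\hat W_t)$.

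On $\mathcal C$,
$$e^{-\theta P_0\cdot z}\mathcal Ae^{\theta P_0\cdot z}-\theta\lambda=a(r)\phi(-\theta)+\tfrac12\phi(\theta q_0)-\theta\lambda .$$
At $r=r'$, the right side vanishes at $\theta=1$ and has negative derivative there, by hypothesis. Fix $\theta\in(1,2)$ close to $1$, with $\theta q_0<1$. Since $\phi(-\theta)<0$, the right side is at most $-ca(r)$ throughout $\mathcal C$. Hence
$$\mathbb E_z\int_0^\infty\sum_{u\text{ unfrozen}}(a_1+a_2)(Z_u)\,e^{\theta(P_0\cdot Z_u-\lambda t)}\,dt\le Ce^{\theta P_0\cdot z}.$$
Up to a constant, this bounds the expected sum of the $\theta$-th powers of the absolute jumps of $\hat W$. The Burkholder–Davis–Gundy inequality gives
$$\mathbb E_z\sup_t\hat W_t^\theta\le Ce^{\theta P_0\cdot z}. \tag{21}$$

By (7) and (21),
$$\mathbb E_z\tilde W_\infty=e^{P_0\cdot z}\,\mathbf P_z(\xi\text{ never leaves }\mathcal C).$$
Here $\xi$ has $x$-jump intensity $2a(y/x)e^{-2h}\,dh$ and $y$-jump intensity $e^{-h/\mu}\,dh$. We use these intensities on the whole quadrant, so that the $y$-coordinate is a compound Poisson process. Let $\mathcal L$ be the generator of $\xi$.

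Fix $r<r_0$, and let $f=e^{-\epsilon(y-rx)}$ with $\epsilon$ small. Where $y\le r_0x$,
$$\mathcal Lf/f\le\epsilon(rv_0-\mu^2)+O(\epsilon^2)\le-c.$$
Where $y>r_0x$, both $f$ and $\mathcal Lf$ are at most $Ce^{-cy}$. So everywhere
$$\mathcal Lf\le-cf+Ce^{-cy}. \tag{22}$$

Take $r=r'$. By optional stopping, the probability of ever leaving $\mathcal C$ is at most $f(z)+Ce^{-cy}$. This is below $\frac12$ for the points $z$ under consideration. Thus $\mathbb E_z\tilde W_\infty\ge\frac12e^{P_0\cdot z}$. By (21) and Hölder's inequality, $\mathbb P_z(\tilde W_\infty>0)\ge c$.

For general $r<r_0$, (22) gives $\mathbf Ef(\xi_t)\to0$. So for each fixed $y_*$, the part of $\tilde W_t$ carried by fragments with $y\le\max(rx,y_*)$ tends to $0$ in $L^1$. Hence $\mathcal E_r$ holds almost surely on $\{\tilde W_\infty>0\}$. ∎

Suppose that in Lemma 11 we also know $\mathbb P(\mathcal E_{r''})=1$. Then the event in the lemma has conditional probability at least $c$ along a sequence of stopping times tending to infinity. By Lévy's zero–one law,
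$$\liminf_t W_t>0\ \text{ almost surely},\qquad\mathbb P(\mathcal E_r)=1\ \text{ for all }r<r_0. \tag{23}$$

**A starting point: $\mathbb P(\mathcal E_2)=1$.** Follow the fragment containing a uniformly chosen point, generation by generation. At each step one coordinate increases by an independent exponential variable of mean $\frac12$. The smaller coordinate is chosen with probability at least $\frac12$. Hence at generation $k$,
$$(x_k+y_k)/k\to\tfrac12,\qquad \mathbb E(x_k-y_k)^2\le C+k/2.$$
So with probability tending to $1$, half of the area is covered by generation-$k$ fragments with both coordinates in $[0.24k,0.26k]$. There are then at least $ce^{0.48k}$ such fragments.

Each of them independently has probability at least $ce^{-k/3}$ of producing a child whose $y$-coordinate is larger by at least $k/3$. Such a child has $y\ge2x$. Letting $k\to\infty$ gives $\mathbb P(\mathcal E_2)=1$.

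**Positivity.** Return to the $\lambda$ of Theorem 3 and assume (S), so that $\kappa_0(\lambda)>0$. Let
$$r^*=\sup\{r:\mathbb P(\mathcal E_r)=1\}\ge2.$$
Suppose $r^*<r_0(\lambda)$. The map $r_0(\cdot)$ is an increasing homeomorphism from $(0,\infty)$ to $(1,\infty)$, so $r^*=r_0(\lambda^*)$ for some $\lambda^*<\lambda$. By Lemma 5, $\kappa_0(\lambda^*)>0$.

By (4), the hypothesis of Lemma 11 holds for some $\lambda'$ slightly above $\lambda^*$ and some $r'<r''$ slightly below $r^*$. Then (23) gives $r^*\ge r_0(\lambda')>r^*$, a contradiction.

So $r^*\ge r_0(\lambda)$. Apply (23) with $\lambda$ itself and with $r'<r''$ slightly below $r_0(\lambda)$. This gives $W>0$ almost surely. The initial rectangle was arbitrary, so $W'>0$ by symmetry.

**The ratio $W/W'$.** For large $z$ with $y\ge r_0x$, Lemma 11 gives $\mathbb E_zW\ge\frac12e^{V(z)}$. The mirror images of (11) and (V3) give $\mathbb E_zW'\le Ce^{V(z)-c|z|}$.

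For any $y_*$, with positive probability no base has been cut by time $1$ and all fragments at that time have $y\ge y_*$. On this event, if $y_*$ is large,
$$\mathbb E[W'\mid\mathcal F_1]\le Ce^{-cy_*}\,\mathbb E[W\mid\mathcal F_1].$$
So $W/W'$ is not essentially bounded, and by symmetry neither is $W'/W$. This completes the proofs of Theorems 3 and 1. ∎
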